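\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\nd}{nd}
\newcommand{\axiom}[1]{\mathsf{#1}}
\newcommand{\ZF}{\axiom{ZF}}
\newcommand{\ZFC}{\axiom{ZFC}}
\newcommand{\AC}{\axiom{AC}}
\newcommand{\DC}{\axiom{DC}}
\newcommand{\CH}{\axiom{CH}}
\newcommand{\WO}{\axiom{WO}}
\newcommand{\SP}{\axiom{SP}}
\newcommand{\HYP}{\axiom{HYP}}
\newcommand{\HS}{\axiom{HS}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
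\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\title{All maximal sets without a well-ordering of the reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, relative to large cardinals, $\ZF+\DC$ is consistent with the
statement that \emph{every} hypergraph on $\RR$ has a maximal independent set
while $\RR$ cannot be well-ordered. In particular, transversals for all
equivalence relations on $\RR$ do not yield a well-ordering of $\RR$. This
answers a question of Schilhan, who had obtained maximal sets for the projective
hypergraphs and, from an inaccessible cardinal, for the hypergraphs on $\RR$ that
lie in $L(\RR)$. We also show that the latter result, together with transversals
for all equivalence relations in $L(\RR)$, needs no inaccessible.
\end{abstract}

\maketitle

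\section{Introduction}

Hamel bases, transcendence bases, Vitali sets and ultrafilters on $\omega$ all
come from the same recursion: one runs through a well-ordering of the reals and
keeps each real that creates no finite obstruction with those kept before. A
series of results shows that the well-ordering cannot be recovered from the
outcome. This was proved for Hamel bases in \cite{BSWY}, for several kinds of
special sets at once in \cite{BCSWY}, and for transcendence bases in
\cite{HorowitzShelah}. General methods for such results are developed in
\cite{LarsonZapletal} and \cite{Fatalini}. Here we ask what happens if the outcome
of \emph{every} recursion of this kind is available.

A \emph{hypergraph} on a set $S$ is a family $E$ of non-empty finite subsets of
$S$, called edges. A subset of $S$ is \emph{$E$-independent} if it contains no
edge. Following \cite{Schilhan}, we consider three principles.
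\begin{itemize}
\item $\WO(\RR)$: there is a well-ordering of $\RR$.
\item $\HYP(\RR)$: each hypergraph on $\RR$ has a maximal independent set.
\item $\SP(\RR)$: each equivalence relation on $\RR$ has a transversal.
\end{itemize}
Each implies the next, and $\HYP(\RR)$ is the Teichm\"uller--Tukey lemma for
families of sets of reals. The last two also appear, as $\mathrm{SC}_\RR$ and
$\mathrm{EQ}_\RR$, in Yoshinobu's recent study of maximal convex sets
\cite{Yoshinobu}. The strongest earlier result that we know is the following part
of Schilhan's main theorem.\footnote{Numbered references to \cite{Schilhan} are to
the arXiv version of August 2022.}

\begin{thm}[{\cite[Theorem 1.3]{Schilhan}}]\label{thm:old}
Relative to $\ZF$, the theory $\ZF+\DC_{\omega_1}+\neg\WO(\RR)$ is consistent with
the existence of maximal independent sets for all projective hypergraphs on $\RR$.
Relative to an inaccessible cardinal, the same holds for all hypergraphs on $\RR$
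in $L(\RR)$, and all equivalence relations in $L(\RR)$ can have transversals.
\end{thm}

Its proof uses the Baire property of the hypergraphs. It therefore does not reach
hypergraphs that are defined from the maximal sets themselves. Schilhan asks
whether $\HYP(\RR)+\neg\WO(\RR)$ is consistent, with or without $\DC$
\cite[Question 6.3]{Schilhan}, and records that even the case of
$\SP(\RR)+\DC+\neg\WO(\RR)$ is open. Our main result answers these questions,
relative to large cardinals.

\begin{thm}\label{thm:main1}
Let $\delta$ be an uncountable regular cardinal and suppose that there are $\delta$
many strongly compact cardinals above $\delta$. Then there is a symmetric
extension in which the following hold:
\begin{enumerate}
\item $\ZF+\DC_{<\delta}+\neg\WO(\RR)$.
\item Every hypergraph on $\RR$ has a maximal independent set. In particular,
every equivalence relation on $\RR$ has a transversal.
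\item Every equivalence relation in $L(\RR)$, on any set, has a transversal.
\item There are a Bernstein set and a two-point set.
\end{enumerate}
If $\CH$ holds and $\delta\geq\omega_2$, we can add:
\begin{enumerate}
\setcounter{enumi}{4}
\item There are a tower, a scale, a P-point, a Luzin set and a Sierpi\'nski set.
\end{enumerate}
\end{thm}

So $\omega_1$ many strongly compact cardinals give the consistency of
$\ZF+\DC+\HYP(\RR)+\neg\WO(\RR)$. We do not know whether any large cardinal is
needed for this. For the sets covered by Theorem~\ref{thm:old}, none is. This
answers the second half of \cite[Question 6.1]{Schilhan}; for the first half see
Remark~\ref{rem:limits}.

\begin{thm}\label{thm:main2}
Relative to $\ZF$ alone, the following are jointly consistent:
\begin{enumerate}
\item $\ZF+\DC_{\omega_1}+\neg\WO(\RR)$.
\item Every hypergraph on $\RR$ that lies in $L(\RR)$ has a maximal independent set.
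\item Statements \textup{(3)}, \textup{(4)} and \textup{(5)} of
Theorem~\ref{thm:main1}.
\end{enumerate}
\end{thm}

The models of \cite{Schilhan} have three further features that we do not claim.
Their maximal sets are unions of $\aleph_1$ compact sets, their projective sets
have the Baire property, and in a variant countable choice for reals fails. The
last of these is incompatible with $\HYP(\RR)$.

To prove Theorem~\ref{thm:main1} we add many reals and, by a highly closed forcing,
$\delta$ levels of maximal independent sets. Each level serves the hypergraphs
that depend on the earlier levels. A condition that puts finitely many reals into
one of these sets must contain a \emph{certificate}, a small piece of lower-level
information which forces them to be independent. The strongly compact cardinal of
a level ensures that small certificates exist. There are then so few kinds of
certificates that the ultrapowers given by the next strongly compact cardinal
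preserve them, and the argument repeats. The same count shows that $\RR$ is not
well-orderable.

Several ingredients have precedents. The amalgamation by a fine ultrapower in
Lemma~\ref{lem:amalg} adapts an argument of Makkai and Shelah \cite{MakkaiShelah};
see also Boney's proof of tameness and type shortness \cite{Boney}. Refuting
$\WO(\RR)$ by amalgamating two copies of a condition, as we do for
Theorem~\ref{thm:main2}, is the strategy of \cite{BCSWY}, \cite{LarsonZapletal} and
\cite{Fatalini}. A symmetric product of Cohen forcing with a forcing that adds a
combinatorial structure is used by Holy and Schilhan \cite{HolySchilhan}, and the
recent separation of the Partition Principle from $\AC$ \cite{OpenAI} builds on
their work. The transitive model of \cite{OpenAI} has no new reals, so it
satisfies $\WO(\RR)$.

\section{Preliminaries}

\subsection{Conventions}
The ground model $V$ satisfies $\ZFC$. Reals are subsets of $\omega$. The other
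uncountable Polish spaces that occur are identified with $\RR$ by fixed Borel
bijections that are definable without parameters. For an arbitrary set $E$, we
call $J$ $E$-independent if no non-empty finite subset of $J$ belongs to $E$.

We write $\DC_\gamma$ for dependent choice of length $\gamma$, and $\DC_{<\delta}$
if it holds for all $\gamma<\delta$. We only use that an inner model which is
closed under $\gamma$-sequences in a model of $\ZFC$ satisfies $\DC_\gamma$.

\subsection{Products of Cohen and Sacks forcing}
For a set $X$, let $\QQ_X$ be one of the following forcings. The choice is fixed
throughout a construction.
\begin{itemize}
\item The finite support product of Cohen forcing over $X$. Then put $\mu=\omega$.
\item The countable support product of Sacks forcing over $X$. Then put
$\mu=2^{\aleph_0}$.
\end{itemize}
Conditions are partial functions on $X$, and two conditions that agree on their
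common domain are compatible. By the $\Delta$-system lemma, $\QQ_X$ is $\mu^+$-cc.
We write $\dot c_u$ for the generic real at $u\in X$.

Let $\Lambda$ be the set of pairs $(q,\dot x)$ where $q\in\QQ_\mu$ and $\dot x$ is a
nice $\QQ_\mu$-name for a real. Then $|\Lambda|\leq2^\mu$. Now fix $X$ with
$|X|>\mu$ and write $\QQ=\QQ_X$.

\begin{definition}
A \emph{code} is a pair $z=(t,i)$, where $t\colon\mu\to X$ is injective and
$i\in\Lambda$. The set of codes is denoted by $Z$. Transporting $i$ along $t$ gives a
condition $q_z\in\QQ$ and a nice $\QQ$-name $\dot x_z$. For $J\subseteq Z$ we define
the name
\[ J^\bullet=\{(q_z,\dot x_z):z\in J\}. \]
\end{definition}

Thus $J^\bullet$ names the set of those $\dot x_z^G$ with $z\in J$ and $q_z\in G$. By
the chain condition, every pair consisting of a condition and a nice name for a
real is of the form $(q_z,\dot x_z)$. A permutation $\pi$ of $X$ acts on $\QQ$, and it
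acts on $Z$ by $\pi(t,i)=(\pi\circ t,i)$. We have $\pi q_z=q_{\pi z}$,
$\pi\dot x_z=\dot x_{\pi z}$ and $\pi(J^\bullet)=(\pi J)^\bullet$.

\subsection{Symmetric extensions}\label{sec:sym}
We refer to \cite[Chapters 14 and 15]{Jech} for symmetric extensions and for the
symmetry lemma, by which $p\Vdash\varphi(\dot a)$ is equivalent to
$\pi p\Vdash\varphi(\pi\dot a)$. Both of our models are obtained from the following
data:
\begin{itemize}
\item a cardinal $\theta\geq2^\mu$ and a set $X$ of size $\lambda=\theta^+$;
\item a set $O\supseteq X$ and a group $\Gamma$ of permutations of $O$ that map $X$
onto itself;
\item a forcing $\PP$, on which $\Gamma$ acts by automorphisms, such that decreasing
sequences of length at most $\theta$ have lower bounds;
\item a $\Gamma$-invariant ideal $\sI$ on $O$ that contains $[X]^{\leq\mu}$.
\end{itemize}
The pointwise stabilizers $\fix(C)\leq\Gamma$, for $C\in\sI$, generate a normal filter
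of subgroups. Let $\HS$ be the resulting class of hereditarily symmetric
$\PP\times\QQ$-names. Let $H\times G$ be generic, let $W=V[H\times G]$, and let
$N\subseteq W$ be the symmetric extension. We regard $\QQ$-names as
$\PP\times\QQ$-names.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item In $W$, $\lambda$ is a cardinal and $2^{\aleph_0}\geq\lambda$. Every real of $W$
is of the form $\dot x_z^G$. So $N$, $V[G]$ and $W$ have the same reals and the same
$L(\RR)$.
\item Suppose that $\sI$ is $\delta$-complete, where $\delta$ is regular and
$\mu<\delta\leq\lambda$. Then $N$ is closed under ${<}\delta$-sequences in $W$. Hence
$N\models\DC_{<\delta}$.
\item Suppose that $\CH$ holds in $V$, $\QQ$ is the Sacks product and $\sI$ is
$\omega_2$-complete. Then $N$ has a tower, a scale, a P-point, a Luzin set and a
Sierpi\'nski set.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): $\PP$ adds no $\theta$-sequences of elements of $V$. So in $V[H]$, $\lambda$ is a
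cardinal, $\QQ$ is $\mu^+$-cc, and all nice $\QQ$-names for reals lie in $V$. The
reals $\dot c_u^G$ are pairwise distinct. Finally $\dot x_{(t,i)}$ is fixed by
$\fix(\ran t)$, so it is in $\HS$.

(2): This is a standard argument; compare \cite{Karagila}. Let $\gamma<\delta$ and let
$g\colon\gamma\to\HS$ be in $W$. Put $\rho=\max(|\gamma|,\mu)<\delta$. By the chain
condition of $\QQ$ in $V[H]$ and the closure of $\PP$, there is a sequence
$\langle\dot b_j:j<\rho\rangle\in V$ of names in $\HS$ that covers $\ran g$. Choose
$h\colon\gamma\to\rho$ in $W$ with $g(\xi)=\dot b_{h(\xi)}$. For the same reasons, $h$ has
a $\QQ$-name in $V$ that mentions at most $\rho$ coordinates. As $\sI$ is
$\delta$-complete, both $h$ and $\langle\dot b_j^{H\times G}:j<\rho\rangle$ are in $N$.
Hence so is $\langle g(\xi)^{H\times G}:\xi<\gamma\rangle$.

(3): We use two known facts about the Sacks product. It is proper and has the
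Sacks property \cite{Baumgartner}. Every selective ultrafilter of $V$ generates an
ultrafilter in $V[G]$ \cite{Laver}, and by properness this is a P-point. The Sacks
property implies that the reals of $V$ are dominating, and that each meager or
null set of $V[G]$ is covered by one coded in $V$ (see \cite{BartoszynskiJudah}). So
the scales, Luzin sets and Sierpi\'nski sets given by $\CH$ survive in $V[G]$. As
$\mathfrak t\leq\mathfrak b=\aleph_1$ in $V[G]$, there is also a tower of length
$\omega_1$. All these objects are determined by $\omega_1$-sequences of reals, so by
(1) and (2) they belong to $N$ and keep their properties there.
\end{proof}

\subsection{Saturated independent sets}
We continue with the notation of Section~\ref{sec:sym}. The maximal sets that we
add have the following stronger property.

\begin{definition}
Work in $W$. An $E$-independent set $I\subseteq\RR$ is \emph{saturated} if it meets
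every Borel set $A$ such that
\begin{equation}\label{eq:star}\tag{$*$}
\forall J\in[I]^{\leq\theta}\ \exists x\in A\ \ (J\cup\{x\}\text{ is $E$-independent}).
\end{equation}
\end{definition}

A saturated set is maximal: if $I\cup\{x\}$ is independent, then $A=\{x\}$ satisfies
\eqref{eq:star}.

Let $\sD\in V$ be the set of all names
$\dot E\subseteq\QQ\times\{e^\bullet:e\in[Z]^{<\omega}\}$ that are fixed by every
permutation of $X$. The map $\dot E\mapsto\dot E^G$ on $\sD$ belongs to $N$.

\begin{lemma}\label{lem:LR}
Suppose that $N$ contains a family $\langle I_{\dot E}:\dot E\in\sD\rangle$ such that each
$I_{\dot E}$ is a saturated $\dot E^G$-independent set. Then the following hold in
$N$:
\begin{enumerate}
\item Every hypergraph on $\RR$ in $L(\RR)$ has a maximal independent set.
\item Every equivalence relation in $L(\RR)$ has a transversal.
\item There are a Bernstein set and a two-point set.
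\end{enumerate}
\end{lemma}

\begin{proof}
Call a hypergraph on $\RR$ \emph{definable} if it is defined in $L(\RR)$ by a formula
$\psi$ with ordinal parameters. It is then the value of the name
$\{(q,e^\bullet):q\Vdash_\QQ\psi^{L(\RR)}(e^\bullet)\}$, which is in $\sD$ by the symmetry
lemma. Since $\sD$ is well-orderable, $N$ has a function $E\mapsto I_E$ that chooses
a saturated independent set for each definable $E$.

(1): A hypergraph on $\RR$ in $L(\RR)$ has the form $E_r$, where $r$ is a real and
$\langle E_s:s\in\RR\rangle$ is a family of hypergraphs that is ordinal definable in
$L(\RR)$. The hypergraph $E=\{\{s\}\times e:s\in\RR,\ e\in E_s\}$ on $\RR\times\RR$ is
definable, and the section of $I_E$ at $r$ is maximal $E_r$-independent.

(2): We glue transversals as in the proof of \cite[Theorem 5.1]{Schilhan}. Let
$\sim$ be an equivalence relation in $L(\RR)$ on a set $Y\neq\emptyset$. Fix a
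surjection $f\colon\rho\times\RR\to Y$ in $L(\RR)$, where $\rho$ is an ordinal. For
$\xi<\rho$, let $x\sim_\xi x'$ iff $f(\xi,x)\sim f(\xi,x')$. These relations are defined
in $L(\RR)$ by one formula from $\xi$, finitely many fixed ordinals and one fixed
real. So the proof of (1) gives a sequence $\langle T_\xi:\xi<\rho\rangle\in N$ such that
$T_\xi$ is a transversal for $\sim_\xi$. Given a $\sim$-class $K$, let $\xi$ be least such
that $f(\xi,x)\in K$ for some $x$. There is exactly one such $x$ in $T_\xi$, and we
select $f(\xi,x)$.

(3): Let $E$ be the hypergraph on $\RR\times2$ with edges $\{(x,0),(x,1)\}$. As
$\theta<2^{\aleph_0}$ in $W$, the set $K\times\{i\}$ satisfies \eqref{eq:star} for every
perfect $K$ and $i<2$. Thus $\{x:(x,0)\in I_E\}$ is a Bernstein set.

Next, take as vertices the pairs of distinct points of the plane. For a set $J$ of
vertices, let $P(J)$ be the set of points that occur in $J$. Let $E$ consist of the
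finite $J$ such that $P(J)$ contains three collinear points. Let $\ell$ be a line and
let $J$ be independent of size at most $\theta$. Each other line through two points
of $P(J)$ meets $\ell$ at most once. So we can add points of $\ell$ to $P(J)$, one at a
time and without creating three collinear points, until exactly two lie on $\ell$.
Hence the set of pairs on $\ell$ satisfies \eqref{eq:star}. It follows that $P(I_E)$
meets every line in exactly two points.
\end{proof}

\section{Certificates and locality}\label{sec:cert}

In this section, $\delta$ is an infinite regular cardinal and
$\langle\kappa_\alpha:\alpha<\delta\rangle$ is a strictly increasing sequence of strongly
compact cardinals above $\delta$. Let $\theta=\sup_{\alpha<\delta}\kappa_\alpha$ and
$\lambda=\theta^+$.

\subsection{The forcing}
By recursion on $\alpha\leq\delta$, we define a set $\Sigma_\alpha$ of \emph{sorts}, the set
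$O_\alpha=\Sigma_\alpha\times\lambda$ of \emph{nodes}, and a set $F_\alpha$ of \emph{facts}.
The sort of a node is its first coordinate.

Nodes are treated as atoms. An injective map on nodes acts on sequences of nodes,
on codes, and on tuples and sets of such objects, always leaving the labels
$i\in\Lambda$ unchanged. We write $\nd(a)$ for the set of nodes that occur in an
object $a$.

Let $\Sigma_0=\{0\}$, $X=O_0$ and $F_0=\emptyset$. This determines $\QQ$ and $Z$. At
limit stages, take unions. Given $\Sigma_\alpha$ and $F_\alpha$, an \emph{$\alpha$-rule} is
a set
\[ R\subseteq (O_\alpha)^{<\kappa_\alpha}\times[Z]^{<\omega}\times[F_\alpha]^{\leq\kappa_\alpha} \]
that is invariant under the sort-preserving permutations of $O_\alpha$. Put
\[ \Sigma_{\alpha+1}=\Sigma_\alpha\cup\{(\alpha,R):R\text{ is an $\alpha$-rule}\}. \]
A node of sort $(\alpha,R)$ is said to have \emph{level} $\alpha$ and \emph{rule} $R$.
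Finally, put
\[ F_{\alpha+1}=F_\alpha\cup\{(y,c,z):y\text{ has level }\alpha,\
c\in(O_\alpha)^{<\kappa_\alpha},\ z\in Z\}. \]
We call $y$ the \emph{head} and $c$ the \emph{parameter} of the fact $(y,c,z)$. The
fact should be read as follows: if $q_z\in G$, then $\dot x_z^G$ belongs to the set
indexed by $(y,c)$.

Let $O=O_\delta$, and let $\Gamma$ be the group of sort-preserving permutations of
$O$. Every sort has $\lambda$ nodes, so each sort-preserving partial injection of
size at most $\theta$ extends to an element of $\Gamma$.

\begin{definition}\label{def:P}
For $p\subseteq F_\delta$, write $p(y,c)=\{z:(y,c,z)\in p\}$ and
$p\res\alpha=p\cap F_\alpha$. We call $p$ \emph{certified} if, for every node $y$ with
rule $R$, every $c$ and every non-empty finite $e\subseteq p(y,c)$, there is
$w\subseteq p$ with $(c,e,w)\in R$. Such a $w$ is a \emph{certificate}. The forcing
$\PP$ consists of the certified sets of size at most $\theta$, ordered by reverse
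inclusion.
\end{definition}

The group $\Gamma$ acts on $\PP$ because rules are invariant. The union of a
decreasing sequence of at most $\theta$ conditions is a condition, because the sets
$e$ are finite. If $p\in\PP$, then $p\res\alpha\in\PP$, because certificates for a head
of level $\beta$ lie in $F_\beta$. We will also use the following observation twice:
\begin{equation}\label{eq:union}
\parbox{0.85\textwidth}{A union of certified sets is certified if, for each head, one of these sets
contains all facts of the union with that head.}
\end{equation}

Let $\sI=\bigcup_{\alpha<\delta}[O_\alpha]^{<\kappa_\alpha}$. This is a $\Gamma$-invariant
ideal. It is $\delta$-complete, since $\delta$ and the $\kappa_\alpha$ are regular and
$\delta<\kappa_0$. We now have all the data of Section~\ref{sec:sym}.

\begin{lemma}\label{lem:count}
Let $\alpha<\delta$, $\kappa=\kappa_\alpha$ and $C\in[O_\alpha]^{<\kappa}$.
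\begin{enumerate}
\item $|\Sigma_\alpha|<\kappa$.
\item Under $\fix(C)$, the set $[F_\alpha]^{<\kappa}$ has at most $\kappa$ orbits, and
$Z\times[F_\alpha]^{\leq\kappa}$ has at most $2^\kappa$ orbits.
\item For $n\in\omega$, the set $(F_{\alpha+1})^n\times[F_\alpha]^{\leq\kappa}$ has fewer
than $\kappa_{\alpha+1}$ orbits under $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction. For $\alpha=0$, (1) is trivial. For limit $\alpha$, it holds
because $\kappa_\alpha$ is regular and greater than $\alpha$.

Assume (1) for $\alpha$. Let $B$ consist of $C$ and $\kappa$ further nodes of each sort
in $\Sigma_\alpha$, so that $|B|=\kappa$. An object with at most $\kappa$ nodes, all in
$O_\alpha$, can be moved by $\fix(C)$ to one whose nodes lie in $B$. Since
$\kappa^{<\kappa}=\kappa>|\Lambda|$, there are at most $\kappa$ codes, sequences of length
less than $\kappa$, and facts with nodes in $B$. This gives (2). It also shows that
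the triples from which $\alpha$-rules are formed fall into at most $2^\kappa$ orbits.
So there are at most $2^{2^\kappa}<\kappa_{\alpha+1}$ many $\alpha$-rules, and (1) holds
for $\alpha+1$.

For (3), use instead a set $B$ with $\kappa$ nodes of each sort in $\Sigma_{\alpha+1}$.
Then $|B|<\kappa_{\alpha+1}$. As $\kappa_{\alpha+1}$ is inaccessible, fewer than
$\kappa_{\alpha+1}$ of the tuples in question have all their nodes in $B$.
\end{proof}

\subsection{Amalgamation}
The next lemma is the only place where we use strong compactness rather than
inaccessibility.

\begin{lemma}\label{lem:amalg}
Let $\alpha<\delta$, $\kappa=\kappa_\alpha$, $C\in[O_\alpha]^{<\kappa}$ and $p,p'\in\PP$.
Suppose that for every $s\in[p\res\alpha]^{<\kappa}$ there is $\pi_s\in\fix(C)$ with
$\pi_s s\subseteq p'$. Then there is $\pi\in\fix(C)$ such that $\pi p$ and $p'$ are
compatible.
\end{lemma}

\begin{proof}
Let $S=[p\res\alpha]^{<\kappa}$. By strong compactness, there is a $\kappa$-complete
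ultrafilter $U$ on $S$ that contains $\{s:f\in s\}$ for every $f\in p\res\alpha$. Let
$\tilde O=(O_\alpha)^S/U$. Since $|\Sigma_\alpha|<\kappa$, each element of $\tilde O$ has a
well-defined sort. So we can form codes and facts with nodes from $\tilde O$. We
call a set of such facts certified if it satisfies Definition~\ref{def:P}, with
``$(c,e,w)\in R$'' read as ``$(c,e,w)$ is the image of a member of $R$ under a
sort-preserving injection''.

A family $\sigma=\langle\sigma_s:s\in S\rangle\in\Gamma^S$ induces a sort-preserving
injection
\[ \tilde\sigma\colon O_\alpha\to\tilde O,\qquad \tilde\sigma(u)=[s\mapsto\sigma_s(u)]_U. \]
A fact in $F_\alpha$ has fewer than $\kappa$ nodes. So by $\kappa$-completeness, for
$f,g\in F_\alpha$ and $\sigma,\tau\in\Gamma^S$,
\begin{equation}\label{eq:los}
\tilde\sigma f=\tilde\tau g\quad\text{iff}\quad \sigma_sf=\tau_sg\text{ for $U$-almost all }s.
\end{equation}
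The same holds for heads and for parameters. Define
\[ \tilde p=\{\tilde\sigma f: f\in F_\alpha,\ \sigma\in\Gamma^S,\ \sigma_sf\in p'
\text{ for $U$-almost all }s\}. \]

We claim that $\tilde p$ is certified. Take finitely many facts
$\tilde\sigma^jf_j\in\tilde p$, $j<n$, with a common head and a common parameter. Let
the head have level $\beta<\alpha$ and rule $R$. For almost all $s$, the facts
$\sigma^j_sf_j$ lie in $p'$ and have a common head and a common parameter. So the
set of their codes has a certificate $w_s\subseteq p'$, and
$w_s\in[F_\beta]^{\leq\kappa_\beta}$. By Lemma~\ref{lem:count}(3), the tuples
\[ (\sigma^0_sf_0,\dots,\sigma^{n-1}_sf_{n-1},w_s) \]
lie in fewer than $\kappa_{\beta+1}\leq\kappa$ orbits. Hence there are a single tuple
$(g_0,\dots,g_{n-1},w)$ and a family $\tau\in\Gamma^S$ such that the displayed tuple is
$\tau_s(g_0,\dots,g_{n-1},w)$ for almost all $s$. Let $c$ be the common parameter of
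the $g_j$ and let $e$ be the set of their codes. By invariance, $(c,e,w)\in R$. By
\eqref{eq:los}, $\tilde\tau g_j=\tilde\sigma^jf_j$ for all $j<n$. Moreover
$\tilde\tau w\subseteq\tilde p$, since $\tau_sw=w_s\subseteq p'$ for almost all $s$. Thus
$\tilde\tau w$ is the required certificate, and the claim is proved.

Let $d\colon O_\alpha\to\tilde O$ be the injection induced by the constant family with
value the identity. Let $k\colon O_\alpha\to\tilde O$ be the one induced by
$\langle\pi_s:s\in S\rangle$. These maps agree on $C$. Clearly
$d(p'\res\alpha)\subseteq\tilde p$, and by the choice of $U$ also
$k(p\res\alpha)\subseteq\tilde p$. Closing under certificates in $\omega$ steps, we find
a certified $\tilde r\subseteq\tilde p$ of size at most $\theta$ that contains both sets.

It remains to copy $\tilde r$ back. Let $B=C\cup(O_\alpha\cap\nd(p\cup p'))$. The set
$d[B]\cup k[B]\cup\nd(\tilde r)$ has size at most $\theta$. So there is a sort-preserving
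injection $h$ from this set into $O_\alpha$ with $h(d(u))=u$ for all $u\in B$. Since
rules are invariant, $r=h\tilde r$ is a condition, and $r\subseteq F_\alpha$.

Choose $\pi\in\Gamma$ that agrees with $h\circ k$ on $B$ and maps
$\nd(p)\setminus O_\alpha$ to a set disjoint from $\nd(p')$. Then $\pi\in\fix(C)$, and $r$
contains both $p'\res\alpha$ and $(\pi p)\res\alpha$. No head of level at least $\alpha$
occurs in both $p'$ and $\pi p$. By \eqref{eq:union}, $r\cup p'\cup\pi p$ is a
condition.
\end{proof}

\begin{lemma}[Locality]\label{lem:local}
Let $\alpha<\delta$ and $C\in[O_\alpha]^{<\kappa_\alpha}$. Suppose that $\fix(C)$ fixes
$q\in\QQ$ and all names in the sentence $\varphi$. If $(p,q)\Vdash\varphi$, then there is
$w\subseteq p\res\alpha$ with $|w|\leq\kappa_\alpha$ such that $(p',q)\Vdash\varphi$ for every
condition $p'\supseteq w$.
\end{lemma}

\begin{proof}
From each $\fix(C)$-orbit that meets $[p\res\alpha]^{<\kappa_\alpha}$, choose one member
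contained in $p\res\alpha$. Let $w$ be the union of the chosen sets. By
Lemma~\ref{lem:count}(2), $|w|\leq\kappa_\alpha$.

Suppose that $p'\supseteq w$ and that some $(p'',q')\leq(p',q)$ forces $\neg\varphi$. As
$w\subseteq p''$, Lemma~\ref{lem:amalg} applies to $p$ and $p''$. It gives
$\pi\in\fix(C)$ and a common extension $r$ of $\pi p$ and $p''$. By the symmetry lemma,
$(\pi p,q)\Vdash\varphi$. So $(r,q')$ forces both $\varphi$ and $\neg\varphi$, which is
absurd.
\end{proof}

\subsection{Consequences of locality}

\begin{prop}\label{prop:max}
Let $\alpha<\delta$, let $c$ enumerate $C\in[O_\alpha]^{<\kappa_\alpha}$ in length less than
$\kappa_\alpha$, and let $\dot E$ be a name fixed by $\fix(C)$. Then there is an
$\alpha$-rule $R$ such that, for every node $y$ of sort $(\alpha,R)$, the name
\[ \dot I_{y,c}=\{((p,q_z),\dot x_z):p\in\PP,\ z\in p(y,c)\} \]
is forced to be a saturated $\dot E$-independent set. This name is fixed by
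$\fix(C\cup\{y\})$ and belongs to $\HS$.
\end{prop}

\begin{proof}
The last sentence is clear, as $C\cup\{y\}\in[O_{\alpha+1}]^{<\kappa_{\alpha+1}}$. For finite
$e\subseteq Z$, let $\varphi_e$ be the sentence ``$e^\bullet$ is $\dot E$-independent''. Call
a pair $(e,w)$ with $w\in[F_\alpha]^{\leq\kappa_\alpha}$ \emph{good} if
$(p,1)\Vdash\varphi_e$ for every condition $p\supseteq w$. Define
\[ R=\{\pi(c,e,w):\pi\in\Gamma\text{ and }(e,w)\text{ is good}\}. \]
This is an $\alpha$-rule. There is no circularity here, because $\PP$ has nodes for
all rules. A permutation that fixes the sequence $c$ lies in $\fix(C)$, and so it
preserves goodness. Therefore $(c,e,w)\in R$ iff $(e,w)$ is good. Applying
Lemma~\ref{lem:local} with $C\cup\nd(e)$, we obtain for all $p\in\PP$ that
\begin{equation}\label{eq:cert}
(p,1)\Vdash\varphi_e\quad\text{iff}\quad(c,e,w)\in R\text{ for some }w\subseteq p\res\alpha.
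\end{equation}

Fix $y$ of sort $(\alpha,R)$ and write $\dot I=\dot I_{y,c}$. A non-empty finite subset of
$\dot I^{H\times G}$ is the value of $e^\bullet$ for some finite $e\subseteq p(y,c)$ with
$p\in H$. As $p$ is certified, \eqref{eq:cert} shows that this subset is independent.
So $\dot I$ is forced to be independent.

We prove saturation by a density argument. Every Borel set of $W$ has a Borel code
with a $\QQ$-name in $V$. Let $\dot A$ be given by such a name, and suppose that
$(p,q)$ forces that $\dot A$ is a Borel set satisfying \eqref{eq:star}. Put
$J=p(y,c)$. Then $(p,q)$ forces that $J^\bullet$ is a subset of $\dot I$ of size at
most $\theta$. So there are $(p',q')\leq(p,q)$ and a nice $\QQ$-name $\dot x$ such that
\[ (p',q')\Vdash\dot x\in\dot A\text{ and }J^\bullet\cup\{\dot x\}\text{ is $\dot E$-independent}. \]
Membership in a Borel set is absolute between $V[G]$ and $W$, so already
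$q'\Vdash_\QQ\dot x\in\dot A$. Choose a code $z$ with $q_z=q'$ and $\dot x_z=\dot x$.

Let $e\subseteq J$ be finite. Then $(p',1)\Vdash\varphi_{e\cup\{z\}}$. Indeed, consider a
generic filter with $p'\in H$. If $q'\in G$, the value of $(e\cup\{z\})^\bullet$ is
contained in that of $J^\bullet\cup\{\dot x\}$. If $q'\notin G$, it is contained in that
of $\dot I$. In both cases it is independent. By \eqref{eq:cert}, there is
$w\subseteq p'\res\alpha$ with $(c,e\cup\{z\},w)\in R$.

The set $p\cup(p'\res\alpha)$ is a condition by \eqref{eq:union}. Its facts with head
$y$ are those of $p$, since $y$ has level $\alpha$. By the previous paragraph,
\[ p''=p\cup(p'\res\alpha)\cup\{(y,c,z)\} \]
is certified as well. Now $(p'',q')$ extends $(p,q)$ and forces
$\dot x\in\dot I\cap\dot A$.
\end{proof}

\begin{prop}\label{prop:theta}
Let $f\in N$ be a function from $\RR$ to the ordinals. Then $\ran f$ is contained in
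a set that belongs to $V$ and has size less than $\theta$ there.
\end{prop}

\begin{proof}
Let $\dot f$ be a name for $f$ that is fixed by $\fix(C)$, where
$C\in[O_\alpha]^{<\kappa_\alpha}$. Say that $(z,w)\in Z\times[F_\alpha]^{\leq\kappa_\alpha}$
\emph{witnesses} the ordinal $\eta$ if $w$ is contained in some condition and, for
every condition $p\supseteq w$,
\[ (p,q_z)\Vdash\dot f\text{ is a function and }\dot f(\dot x_z)=\check\eta. \]
A pair witnesses at most one ordinal, and pairs in the same $\fix(C)$-orbit witness
the same ordinals. By Lemma~\ref{lem:count}(2), at most $2^{\kappa_\alpha}<\theta$
ordinals are witnessed.

Let $\eta\in\ran f$. By Lemma~\ref{lem:basic}(1), there are $p\in\PP$ and $z\in Z$ for
which the displayed statement holds. By Lemma~\ref{lem:local}, applied with
$C\cup\nd(z)$, the ordinal $\eta$ is witnessed.
\end{proof}

\section{Amalgamation without large cardinals}\label{sec:zfc}

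For the names in $\sD$, a single level is enough and no certificates are needed.
We now define a second instance of the data of Section~\ref{sec:sym}, in $\ZFC$.

Let $\theta\geq2^{2^\mu}$ satisfy $\theta^\mu=\theta$, and let $X=O$ have size
$\lambda=\theta^+$. Let $\Gamma$ be the group of all permutations of $X$, and let
$\sI=[X]^{\leq\theta}$. As before, $\nd(a)$ is the set of elements of $X$ that occur in
the codes in $a$.

For $B\in[X]^{\leq\mu}$, the set $[Z]^{<\omega}$ has at most $2^\mu$ orbits under
$\fix(B)$, because each orbit has a representative over a fixed set of size $\mu$. In
particular, the family $\sR$ of all $\Gamma$-invariant subsets of $[Z]^{<\omega}$ has size
at most $\theta$.

\begin{definition}
The forcing $\PP$ consists of all $p\subseteq\sR\times Z$ of size at most $\theta$ such
that, for each $R\in\sR$, every non-empty finite subset of $p(R)=\{z:(R,z)\in p\}$
belongs to $R$. It is ordered by reverse inclusion, and $\Gamma$ acts on the second
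coordinate.
\end{definition}

Again the union of a decreasing sequence of at most $\theta$ conditions is a
condition.

\begin{lemma}\label{lem:base}
Let $p\in\PP$ and $C\in\sI$. Then there are $p_0\leq p$ and $M\in\sI$ with
$C\cup\nd(p_0)\subseteq M$ such that any $p_1,p_2\leq p_0$ with
$\nd(p_1)\cap\nd(p_2)\subseteq M$ are compatible.
\end{lemma}

\begin{proof}
A \emph{task} over $M\in\sI$ is a triple $(R,B,o)$, where $R\in\sR$,
$B\in[M]^{\leq\mu}$ and $o$ is a $\fix(B)$-orbit in $[Z]^{<\omega}$. A condition $r$
\emph{solves} the task if some member of $o$ is a subset of $r(R)$. There are at most
$\theta$ tasks over $M$.

Starting with $p$ and $C\cup\nd(p)$, we build a decreasing sequence of conditions
$p^i$ and an increasing sequence of sets $M^i\in\sI$, for $i<\mu^+$. At limits we take
unions. To obtain $p^{i+1}$, go through the tasks over $M^i$, and extend the current
condition so as to solve the task whenever this is possible. Then put
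$M^{i+1}=M^i\cup\nd(p^{i+1})$. Let $p_0$ and $M$ be the unions of the two sequences.
Every task over $M$ is a task over some $M^i$. Hence a task over $M$ that is solved
by an extension of $p_0$ is already solved by $p_0$.

Let $p_1$ and $p_2$ be as in the statement. Take $R\in\sR$ and finite sets
$e_1\subseteq p_1(R)$ and $e_2\subseteq p_2(R)$, not both empty. We have to show that
$e_1\cup e_2\in R$. Put $B=M\cap\nd(e_1\cup e_2)$. The task given by $R$, $B$ and the
orbit of $e_2$ is solved by $p_2$. So there is $\pi\in\fix(B)$ with
$\pi e_2\subseteq p_0(R)$.

Now $\nd(e_1)\cap\nd(e_2)\subseteq B$. Also $\pi$ maps $\nd(e_2)\setminus B$ into
$M\setminus B$, which is disjoint from $\nd(e_1)$. Thus some permutation of $X$ is the
identity on $\nd(e_1)$ and agrees with $\pi$ on $\nd(e_2)$. It maps $e_1\cup e_2$ to
$e_1\cup\pi e_2\subseteq p_1(R)$. Since $R$ is invariant, $e_1\cup e_2\in R$.
\end{proof}

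\section{Main results}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Let $N$ be the symmetric extension given by Section~\ref{sec:cert}. If $\CH$ holds
and $\delta\geq\omega_2$, let $\QQ$ be the Sacks product. Otherwise let it be the Cohen
product. In either case $\mu<\delta$.

(1): $\DC_{<\delta}$ holds by Lemma~\ref{lem:basic}(2). By
Lemma~\ref{lem:basic}(1), $W$ has at least $\theta^+$ reals and they all lie in $N$. So
by Proposition~\ref{prop:theta}, $N$ contains no injection of $\RR$ into the
ordinals.

(2): A hypergraph $E\in N$ on $\RR$ has a name that is fixed by $\fix(C)$ for some
$C\in\sI$. Proposition~\ref{prop:max} gives a saturated, hence maximal,
$E$-independent set in $N$. For an equivalence relation, apply this to the set of
all pairs of distinct equivalent reals.

(3) and (4): Apply Proposition~\ref{prop:max} to each $\dot E\in\sD$, with $\alpha=0$
and $c=\emptyset$. This gives a map $\dot E\mapsto R(\dot E)$ in $V$ from $\sD$ to the
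$0$-rules. For each $0$-rule $R$, pick a node $y_R$ of sort $(0,R)$. The set $C$ of
these nodes is a subset of $O_1$, and $|C|<\kappa_1$ by Lemma~\ref{lem:count}(1). So
$C\in\sI$, and $\fix(C)$ fixes all the names $\dot I_{y_R,\emptyset}$. Hence the family
that assigns to each $\dot E\in\sD$ the value of $\dot I_{y_{R(\dot E)},\emptyset}$ belongs
to $N$. Now use Lemma~\ref{lem:LR}.

(5): This is Lemma~\ref{lem:basic}(3).
\end{proof}

\begin{remark}
For (1)--(4), the assumption $\delta>\omega$ was used only to get $\DC_{<\delta}$. So
$\omega$ many strongly compact cardinals already give the consistency of
$\ZF+\HYP(\RR)+\neg\WO(\RR)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Start with a model of $\ZFC+\CH$ and let $\QQ$ be the Sacks product. Let $N$ be the
symmetric extension given by Section~\ref{sec:zfc}. The ideal $\sI$ is
$\theta^+$-complete. So by Lemma~\ref{lem:basic}, $N$ satisfies $\DC_\theta$, hence
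$\DC_{\omega_1}$, and statement (5) of Theorem~\ref{thm:main1}.

Next we verify the hypothesis of Lemma~\ref{lem:LR}. For $\dot E\in\sD$, define
\begin{align*}
R&=\{e\in[Z]^{<\omega}:{}\Vdash_\QQ e^\bullet\text{ is $\dot E$-independent}\},\\
\dot I_{\dot E}&=\{((p,q_z),\dot x_z):p\in\PP,\ z\in p(R)\}.
\end{align*}
By the symmetry lemma, $R\in\sR$. All the names $\dot I_{\dot E}$ are fixed by $\Gamma$, so
the family of their values is in $N$. By the definition of $\PP$, $\dot I_{\dot E}$ is
forced to be $\dot E$-independent.

For saturation, suppose that $(p,q)$ forces \eqref{eq:star} for a Borel set $\dot A$
whose code has a $\QQ$-name. Put $J=p(R)$. There are $(p',q')\leq(p,q)$ and a nice
$\QQ$-name $\dot x$ such that $(p',q')$ forces that $\dot x\in\dot A$ and that
$J^\bullet\cup\{\dot x\}$ is $\dot E$-independent. Both statements involve only
$\QQ$-names and are absolute between $V[G]$ and $W$. So $q'$ alone forces them. Let
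$z$ be a code for $(q',\dot x)$, and let $e\subseteq J$ be finite. If $q'\in G$, the value
of $(e\cup\{z\})^\bullet$ is independent by the choice of $q'$. If $q'\notin G$, it equals
the value of $e^\bullet$, which is independent because $p$ is a condition. Hence
$e\cup\{z\}\in R$. Therefore $p\cup\{(R,z)\}$ is a condition, and together with $q'$ it
forces $\dot x\in\dot I_{\dot E}\cap\dot A$. Lemma~\ref{lem:LR} now gives (2) and the rest
of (3).

It remains to refute $\WO(\RR)$. Suppose that $(p,q)$ forces $\dot f$ to be an
injection of $\RR$ into the ordinals, where $\dot f$ is fixed by $\fix(C)$ and $C\in\sI$.
Apply Lemma~\ref{lem:base} to $p$ and $C\cup\dom q$ to get $p_0$ and $M$. Pick
$u\in X\setminus M$, an ordinal $\eta$, and $(p_1,q_1)\leq(p_0,q)$ that forces
$\dot f(\dot c_u)=\check\eta$. Let
\[ D=(\nd(p_1)\cup\dom q_1\cup\{u\})\setminus M, \]
and choose $\sigma\in\fix(M)$ with $\sigma[D]\cap D=\emptyset$. Then $\sigma p_1\leq p_0$ and
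$\nd(p_1)\cap\nd(\sigma p_1)\subseteq M$, so $p_1$ and $\sigma p_1$ are compatible. The
conditions $q_1$ and $\sigma q_1$ agree on their common domain, so they are compatible
too. A common extension of $(p_1,q_1)$ and $(\sigma p_1,\sigma q_1)$ forces
$\dot f(\dot c_u)=\dot f(\dot c_{\sigma u})$. As $\sigma u\neq u$, this contradicts
injectivity.
\end{proof}

\begin{remark}\label{rem:limits}
The restriction to the vertex set $\RR$ cannot simply be dropped from either
theorem. First, suppose that every equivalence relation on $\mathcal P(\RR)$ has a
transversal. The set $\{(x,A):x\in A\subseteq\RR\}$ injects into $\mathcal P(\RR)$, so we
get a choice function for the non-empty sets of reals, and hence $\WO(\RR)$.

Second, let $\eta$ be an ordinal that does not inject into $\RR$. Join two distinct
points of $\eta\times\RR$ if they share a coordinate. This graph lies in $L(\RR)$. A
maximal independent set is a partial injection from $\eta$ to $\RR$ that is total or
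onto. It cannot be total, so it well-orders $\RR$. The first half of
\cite[Question 6.1]{Schilhan} asks for maximal sets for all hypergraphs in $L(\RR)$.
If arbitrary vertex sets are allowed, the answer is therefore negative.
\end{remark}

\section{Open problems}

We have no lower bound to set against the hypothesis of Theorem~\ref{thm:main1}.

\begin{quest}
What is the consistency strength of $\ZF+\DC+\HYP(\RR)+\neg\WO(\RR)$? Is
$\ZF+\DC+\SP(\RR)+\neg\WO(\RR)$ consistent relative to $\ZF$?
\end{quest}

Let $\Theta$ be the least non-zero ordinal that is not a surjective image of $\RR$. In
the model of Theorem~\ref{thm:main1}, each $\kappa_\alpha$ injects into $\RR$, since
$[X]^{\kappa_\alpha}\subseteq\sI$. By Proposition~\ref{prop:theta}, $\Theta$ is then the
singular cardinal $\theta$.

\begin{quest}
Is $\HYP(\RR)+\neg\WO(\RR)$ consistent with $\Theta=\omega_2$?
\end{quest}

Our model separates $\WO(\RR)$ from the two weaker principles, but it does not
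separate these from each other.

\begin{quest}
Does $\SP(\RR)$ imply $\HYP(\RR)$ over $\ZF+\DC$?
\end{quest}

\end{document}
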